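\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{H}^d}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\psdle}{\preccurlyeq}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bK}{\bm{K}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bu}{\bm{u}}
\newcommand{\VX}{\bm{V}_{\bm{X}}}
\newcommand{\VK}{\bm{V}^{\bm{K}}}

\title{Deriving Matrix Concentration Inequalities\\ from a Random Eigenvalue}
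\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the two concentration theorems of Paulin,
Mackey, and Tropp for kernel Stein pairs of random matrices, with the original
constants. We show that a uniformly chosen eigenvalue of the random matrix
belongs to a \emph{scalar} kernel Stein pair that inherits the conditional
variance bounds. The matrix theorems then follow from Chatterjee's argument for
real random variables. The reduction uses only the spectral theorem and
Parseval's identity, and no mean value trace inequality is needed.
\end{abstract}

\section{Introduction} \label{sec:intro}

A matrix concentration inequality confines the eigenvalues of a centered random
matrix to a short interval, with high probability. The usual way to obtain one is
to repeat a scalar proof with traces in place of numbers, and to supply a trace
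inequality wherever the scalar proof relies on commutativity. For independent
sums, this role is played by the Golden--Thompson inequality~\cite{AW02} or by
Lieb's concavity theorem~\cite{Tro12}.

The method of exchangeable pairs has followed the same course.
Chatterjee~\cite{Cha05,Cha07} developed the scalar theory, and Mackey et
al.~\cite{MJCFT14} extended it to pairs of matrices that obey a linear regression
condition. Paulin, Mackey, and Tropp~\cite{PMT13,PMT16} replaced that condition
with the existence of an antisymmetric kernel. Their main
results~\cite[Thms.~3.1 and~3.3]{PMT13} are exponential tail bounds and
polynomial moment inequalities. The tail bounds lead to matrix bounded differences
inequalities for independent and for weakly dependent variables.

The kernel need not commute with either matrix in the pair, and the existing
proofs overcome this obstacle with mean value trace inequalities for three
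matrices. In~\cite{PMT13}, there is one for the exponential and one for powers,
and both come from operator inequalities on the Hilbert space of matrices.
Paulin~\cite{Pau12} obtained the exponential version from a Taylor expansion and
an extremal argument. Huang and Tropp~\cite{HT21} later unified the two versions
in a single trace inequality.

The aim of this paper is to show that the scalar proof does not have to be
repeated for matrices at all. We convert the pair of matrices into a pair of real
random variables that satisfies the same hypotheses. This reduction,
Theorem~\ref{thm:reduction}, takes a few lines, and it does not involve a test
function. What remains is Chatterjee's one-dimensional argument, which we include
in full.

\subsection{A First Look at the Eigenvalue Pair}

Fix Hermitian matrices $\bA$ and $\bB$ with orthonormal eigenbases $(\bu_i)$ and
$(\bu_j')$. Select a pair $(\bu,\bu')=(\bu_i,\bu_j')$ with probability
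$d^{-1}|\bu_i^*\bu_j'|^2$, and use it to turn each Hermitian matrix $\bM$ into the
real random variable
\[
\bM^\flat := \real \frac{\bu^*\bM\bu'}{\bu^*\bu'} .
\]
This map is real-linear. It sends $\bA$ to a uniformly random eigenvalue of $\bA$,
and it sends $\bB$ to a uniformly random eigenvalue of $\bB$. For \emph{every}
$\bM$, it preserves the mean and does not increase the second moment
(Lemma~\ref{lem:weak}). The hypotheses on a kernel Stein pair concern only
symmetry, a mean, and upper bounds on two second moments, so all of them survive.

Both ingredients have a history. The squared overlaps appear in the proofs of the
Hoffman--Wielandt theorem~\cite{HW53} and the generalized Klein
inequality~\cite[Prop.~3]{Pet94}. Nussbaum and Szko{\l}a~\cite{NS09} used them to
reduce a problem in quantum hypothesis testing to a classical one. The quotient
that defines $\bM^\flat$ is the \emph{weak value} of Aharonov, Albert, and
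Vaidman~\cite{AAV88}, and its moment properties are familiar in physics; for
example, see~\cite{Hal04}. Our contribution is the observation that the weak value
of a Stein kernel is a Stein kernel for the eigenvalues. We are not aware of an
earlier appearance of this fact.

\subsection{Roadmap}

Section~\ref{sec:pairs} constructs the eigenvalue pair, and it contains the entire
reduction. Section~\ref{sec:main} states the concentration theorems, and
Section~\ref{sec:complements} compares our argument with the earlier ones. The
scalar calculations that finish the proofs occupy three short appendices.

\subsection{Notation and Preliminaries}

The symbol $\Sym$ stands for the $d\times d$ complex Hermitian matrices, ordered by
the semidefinite relation $\psdle$. The identity matrix is $\Id$, the spectral norm
is $\|\cdot\|$, and the Schatten norms are
$\|\bA\|_{S_p} := (\tr|\bA|^p)^{1/p}$. A real function acts on a Hermitian matrix
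through its eigenvalues. Relations between random variables hold almost surely.

For $\bA\in\Sym$, let $\lambda_1(\bA)\geq\dots\geq\lambda_d(\bA)$ be the
eigenvalues. Fix corresponding orthonormal eigenvectors
$\bu_1(\bA),\dots,\bu_d(\bA)$ that are Borel functions of $\bA$. For instance,
apply Gram--Schmidt to the columns of each spectral projector. The projectors are
Borel because they are the limits of the continuous functions
$(\Id+n(\bA-\lambda_i(\bA)\Id)^2)^{-1}$ as $n\to\infty$.

\section{Exchangeable Pairs of Random Eigenvalues} \label{sec:pairs}

We first recall the setting of~\cite[Sec.~2]{PMT13}. Then we enlarge the state by
one random index and check that the result is a scalar instance of the same
setting.

\subsection{Kernel Stein Pairs}

\begin{defn}[Kernel Stein Pair] \label{def:stein}
Suppose that $Z$ and $Z'$ take values in a Polish space $\mathcal{Z}$ and are
\emph{exchangeable}, so that $(Z,Z')$ and $(Z',Z)$ have the same law. Given
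measurable maps $\bm{\Psi}:\mathcal{Z}\to\Sym$ and $\bK:\mathcal{Z}^2\to\Sym$, set
$\bX:=\bm{\Psi}(Z)$ and $\bX':=\bm{\Psi}(Z')$, and abbreviate $\bK:=\bK(Z,Z')$. We
call $(\bX,\bX')$ a \emph{$\bK$-Stein pair} if $\E\|\bK\|^2<\infty$ and
\[
\bK(Z',Z)=-\bK(Z,Z') \quad\text{and}\quad \E[\bK\mid Z]=\bX .
\]
Its \emph{conditional variance} and \emph{kernel conditional variance} are
\[
\VX:=\tfrac12\E[(\bX-\bX')^2\mid Z]
\quad\text{and}\quad
\VK:=\tfrac12\E[\bK^2\mid Z].
\]
When $d=1$, we speak of a \emph{scalar} Stein pair and drop the boldface.
\end{defn}

The definition in~\cite{PMT13} asks for square integrability of $\bX$ instead of
$\bK$. Nothing is lost by the change. The moment theorem there assumes that
$\E\|\bK\|^{2p}<\infty$, while the hypothesis~\eqref{eqn:hyp} of the tail theorem
gives $\E\tr\bK^2\leq 2s\E\tr(c\bX+v\Id)<\infty$.

\subsection{The Overlap Coupling}

Let $(\bX,\bX')$ be a $\bK$-Stein pair. Draw indices $J,J'\in\{1,\dots,d\}$
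according to the rule
\begin{equation} \label{eqn:overlap}
\Prob{J=i,\ J'=j \mid Z,Z'}=\frac1d\,\big|\bu_i(\bX)^*\bu_j(\bX')\big|^2 .
\end{equation}
By Parseval's identity, the sum over $j$ equals $1/d$. Hence~\eqref{eqn:overlap}
is a probability distribution, and \emph{$J$ is uniform and independent of
$(Z,Z')$}. The right-hand side does not change when we swap $(Z,i)$ with $(Z',j)$.
Therefore, the enlarged states
\[
W:=(Z,J)\quad\text{and}\quad W':=(Z',J')
\]
are exchangeable. They determine the eigenvalues and eigenvectors
\[
\xi:=\lambda_J(\bX),\qquad \bu:=\bu_J(\bX),\qquad
\xi':=\lambda_{J'}(\bX'),\qquad \bu':=\bu_{J'}(\bX').
\]
The overlap $\bu^*\bu'$ is nonzero almost surely. For $\bM\in\Sym$, define
\[
\bM^\flat:=\real\frac{\bu^*\bM\bu'}{\bu^*\bu'},
\]
with the value zero when the denominator vanishes.

\begin{lemma}[Moments of a Weak Value] \label{lem:weak}
If $\bM\in\Sym$ is a measurable function of $(Z,Z')$, then
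\[
\E[\bM^\flat\mid Z,Z',J]=\bu^*\bM\bu
\quad\text{and}\quad
\E[(\bM^\flat)^2\mid Z,Z',J]\leq\bu^*\bM^2\bu .
\]
\end{lemma}

\begin{proof}
Write $\bu_j':=\bu_j(\bX')$. Given $(Z,Z',J)$, the index $J'$ equals $j$ with
probability $|\bu^*\bu_j'|^2$. This weight cancels the denominator, so
\begin{align*}
\E[\bM^\flat\mid Z,Z',J]
  &=\real\sum\nolimits_j(\bu^*\bM\bu_j')\,\overline{(\bu^*\bu_j')}=\bu^*\bM\bu, \\
\E[(\bM^\flat)^2\mid Z,Z',J]
  &\leq\sum\nolimits_j|\bu^*\bM\bu_j'|^2=\bu^*\bM^2\bu .
\end{align*}
Including the indices with $\bu^*\bu_j'=0$ adds nothing to the first sum and can
only increase the second. Each line ends with Parseval's identity.
\end{proof}

\subsection{Reduction to Dimension One}

\begin{thm}[The Eigenvalue Pair] \label{thm:reduction}
The eigenvalues $(\xi,\xi')$ form a scalar Stein pair over $(W,W')$, with kernel
$\kappa:=\bK^\flat$. Its conditional variances satisfy
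\[
V_\xi\leq\bu^*\VX\bu
\quad\text{and}\quad
V^\kappa\leq\bu^*\VK\bu .
\]
\end{thm}

\begin{proof}
Swapping $W$ with $W'$ exchanges $\bu$ with $\bu'$ and replaces $\bK$ with $-\bK$.
The first change conjugates the quotient $\bu^*\bK\bu'/\bu^*\bu'$, and the second
negates it. Thus $\kappa$ is antisymmetric. The eigenvector equations
$\bu^*\bX=\xi\bu^*$ and $\bX'\bu'=\xi'\bu'$ show that
$(\bX-\bX')^\flat=\xi-\xi'$.

Apply Lemma~\ref{lem:weak} to $\bK$ and to $\bX-\bX'$, and then average over $Z'$.
Since $\bu$ is a function of $W$ and $J$ is independent of $(Z,Z')$, we obtain
\begin{align*}
\E[\kappa\mid W]&=\bu^*\E[\bK\mid Z]\,\bu=\bu^*\bX\bu=\xi,\\
\E[\kappa^2\mid W]&\leq\bu^*\E[\bK^2\mid Z]\,\bu=2\,\bu^*\VK\bu,\\
\E[(\xi-\xi')^2\mid W]&\leq\bu^*\E[(\bX-\bX')^2\mid Z]\,\bu=2\,\bu^*\VX\bu .
\end{align*}
The second line also gives $\E\kappa^2\leq\E\|\bK\|^2<\infty$.
\end{proof}

To translate conclusions about $\xi$ back to $\bX$, average over the uniform index
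$J$. For each measurable $h:\R\to[0,\infty)$,
\begin{equation} \label{eqn:back}
\E\tr h(\bX)=d\cdot\E h(\xi).
\end{equation}

\section{Concentration Inequalities for Random Matrices} \label{sec:main}

We can now state the two main results of~\cite{PMT13}. Each is a consequence of
Theorem~\ref{thm:reduction} and a single inequality for real random variables.

\subsection{Exponential Tail Bounds}

The first result is~\cite[Thm.~3.1]{PMT13}.

\begin{thm}[Exponential Concentration] \label{thm:tail}
Let $(\bX,\bX')$ be a $\bK$-Stein pair in $\Sym$. Assume that, for some constants
$c,v\geq0$ and $s>0$,
\begin{equation} \label{eqn:hyp}
\VX\psdle s^{-1}(c\bX+v\Id)
\quad\text{and}\quad
\VK\psdle s\,(c\bX+v\Id).
\end{equation}
For each $t\geq0$, the extreme eigenvalues obey the tail bounds
\begin{align*}
\Prob{\lambda_{\min}(\bX)\leq-t}&\leq d\exp\left\{\frac{-t^2}{2v}\right\},\\
\Prob{\lambda_{\max}(\bX)\geq t}
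 &\leq d\exp\left\{-\frac tc+\frac v{c^2}\log\Big(1+\frac{ct}v\Big)\right\}
 \leq d\exp\left\{\frac{-t^2}{2v+2ct}\right\}.
\end{align*}
Their expectations obey
\[
\E\lambda_{\min}(\bX)\geq-\sqrt{2v\log d}
\quad\text{and}\quad
\E\lambda_{\max}(\bX)\leq\sqrt{2v\log d}+c\log d .
\]
\end{thm}

\noindent
When $c$ or $v$ vanishes, the formulas are read as limits, first $c\downarrow0$ and
then $v\downarrow0$. The scalar inequality that we need is the core of
Chatterjee's proof of~\cite[Thm.~1.5]{Cha07}.

\begin{lemma}[Scalar Stein Inequality] \label{lem:scalar}
Let $(\xi,\xi')$ be a scalar Stein pair with kernel $\kappa$. Fix $s>0$, and put
$\rho:=\frac12(sV_\xi+s^{-1}V^\kappa)$. Then $\xi^2\leq4s\rho$. Moreover,
\[
\E[\xi f(\xi)]\leq\E[\rho f'(\xi)]
\]
whenever $f:\R\to\R$ has a nonnegative, convex derivative and
$\E[\rho^{1/2}|f(\xi)|]<\infty$.
\end{lemma}

\noindent
Lemma~\ref{lem:scalar} is proved in Appendix~\ref{app:scalar}, and
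Theorem~\ref{thm:tail} is proved in Appendix~\ref{app:tail}.

\subsection{Polynomial Moment Inequalities}

The second result contains~\cite[Thm.~3.3]{PMT13}. That statement takes $p$ to be
a natural number and assumes that $\bX$ and $\bK$ have finite moments of order
$2p$.

\begin{thm}[Polynomial Moments] \label{thm:moment}
Let $(\bX,\bX')$ be a $\bK$-Stein pair in $\Sym$, and let $p=1$ or $p\geq3/2$. For
each $s>0$,
\[
\big(\E\|\bX\|_{S_{2p}}^{2p}\big)^{1/(2p)}
\leq\sqrt{2p-1}\,
\Big(\E\big\|\tfrac12(s\VX+s^{-1}\VK)\big\|_{S_p}^p\Big)^{1/(2p)} .
\]
\end{thm}

\noindent
The proof is in Appendix~\ref{app:moment}.

\section{Complements} \label{sec:complements}

We close by identifying the steps that the reduction removes and by recording what
else it transfers.

\subsection{Comparison with Earlier Proofs}

The argument in~\cite{PMT13} establishes Young and Cauchy--Schwarz inequalities
for operators on the space of matrices. It combines them with an integral formula
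for $\e^{\bA}-\e^{\bB}$, and again with a telescoping formula for $\bA^q-\bB^q$, to
obtain the two mean value trace inequalities. It then runs Chatterjee's argument
with traces, referring to~\cite{MJCFT14} for the final steps. Here, the operator
inequalities, the two formulas, and the trace inequalities are all absent.

The earlier route can be shortened by proving one trace inequality for a general
test function, as in~\cite{HT21}. If one does so by expanding in the two
eigenbases, the Parseval sums of Lemma~\ref{lem:weak} appear. That proof must
still carry the test function through a double sum, reassemble the result into
traces, and then redo the exchangeable pairs argument for matrices. Our reduction
is complete once the Parseval sums are evaluated, and the scalar argument applies
to its output without modification.

\subsection{Other Variance Bounds}

The affine form of~\eqref{eqn:hyp} plays no role in the reduction. If
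$\VX\psdle\varphi(\bX)$ and $\VK\psdle\psi(\bX)$ for measurable real functions
$\varphi$ and $\psi$, then Theorem~\ref{thm:reduction} yields
$V_\xi\leq\varphi(\xi)$ and $V^\kappa\leq\psi(\xi)$. Conversely, a scalar Stein
pair becomes a $d$-dimensional one after multiplication by $\Id$. So the laws of a
random eigenvalue that are possible under such hypotheses are exactly the same in
every dimension. The factor $d$ in Theorem~\ref{thm:tail} is the cost of passing
from a random eigenvalue to an extreme one.

\appendix

\section{Proof of the Scalar Stein Inequality} \label{app:scalar}

This appendix proves Lemma~\ref{lem:scalar}, following Chatterjee~\cite{Cha07}.
Write $(W,W')$ for the underlying exchangeable pair. Jensen's inequality gives
\[
\xi^2\leq\big(\E[\,|\kappa|\mid W]\big)^2\leq2V^\kappa\leq4s\rho .
\]
This proves the first claim, and it shows that $\kappa f(\xi)$ is integrable. Since
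$f'$ is nonnegative and lies below its chords,
$|f(a)-f(b)|\leq\frac12|a-b|\,(f'(a)+f'(b))$ for all real $a,b$. Consequently,
\begin{align*}
\E[\xi f(\xi)]=\E[\kappa f(\xi)]
&=\tfrac12\E\big[\kappa\,(f(\xi)-f(\xi'))\big]\\
&\leq\tfrac14\E\big[|\kappa|\,|\xi-\xi'|\,(f'(\xi)+f'(\xi'))\big]\\
&=\tfrac12\E\big[|\kappa|\,|\xi-\xi'|\,f'(\xi)\big]\\
&\leq\tfrac14\E\big[(s(\xi-\xi')^2+s^{-1}\kappa^2)\,f'(\xi)\big]
=\E[\rho f'(\xi)].
\end{align*}
The first and last identities come from conditioning on $W$. The other two come
from swapping $W$ with $W'$, which reverses the sign of $\kappa$. \qed

\section{Proof of the Exponential Tail Bound} \label{app:tail}

This appendix proves Theorem~\ref{thm:tail} by the standard Chernoff calculation,
as in~\cite{Cha07} and~\cite[Sec.~4]{MJCFT14}. The hypothesis~\eqref{eqn:hyp}
persists when $v$ increases, so we may assume that $v>0$. We interpret $1/c$ as
$+\infty$ when $c=0$.

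\subsection{The Moment Generating Function}

Let $(\xi,\xi')$ be the eigenvalue pair, and define $\rho$ as in
Lemma~\ref{lem:scalar}. Theorem~\ref{thm:reduction} and~\eqref{eqn:hyp} imply that
\[
\rho\leq\bu^*(c\bX+v\Id)\bu=c\xi+v .
\]
Hence $\xi^2\leq4s(c\xi+v)$, so both $\xi$ and $\rho$ are bounded, and
$m(\theta):=\E\e^{\theta\xi}$ is smooth. For $\theta\neq0$, apply
Lemma~\ref{lem:scalar} with $f(x)=\e^{\theta x}/\theta$ to get
$m'(\theta)/\theta\leq c\,m'(\theta)+v\,m(\theta)$. After rearrangement,
\[
\frac{(\log m)'(\theta)}{\theta}\leq\frac{v}{1-c\theta}
\quad\text{for nonzero $\theta<1/c$.}
\]
The right-hand side is at most $v$ when $\theta<0$. Integrating from $m(0)=1$, we
find that
\begin{align}
\log m(\theta)&\leq\frac{v\theta^2}2 &&\text{for $\theta\leq0$,} \label{eqn:neg}\\
\log m(\theta)&\leq g(\theta):=\int_0^\theta\frac{vx}{1-cx}\,\mathrm{d}x
 \leq\frac{v\theta^2}{2(1-c\theta)} &&\text{for $0\leq\theta<1/c$.} \label{eqn:pos}
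\end{align}
By~\eqref{eqn:back}, each eigenvalue of $\bX$ satisfies
\begin{equation} \label{eqn:each}
\E\e^{\theta\lambda_i(\bX)}\leq d\cdot m(\theta)\quad\text{for all $\theta\in\R$.}
\end{equation}

\subsection{The Tail Bounds}

For the lower tail, take $\theta=-t/v$. Markov's inequality,~\eqref{eqn:each},
and~\eqref{eqn:neg} give
\[
\Prob{\lambda_{\min}(\bX)\leq-t}\leq d\,\e^{\theta t+v\theta^2/2}=d\,\e^{-t^2/(2v)}.
\]
For the upper tail, take $\theta=t/(v+ct)$, so that $1-c\theta=v/(v+ct)$. In the
same way,~\eqref{eqn:pos} gives
\[
\Prob{\lambda_{\max}(\bX)\geq t}\leq d\,\e^{-\theta t+g(\theta)}
\leq d\,\e^{-t^2/(2v+2ct)} .
\]
When $c>0$, we have $g(\theta)=-(v/c^2)\log(1-c\theta)-v\theta/c$, and the middle
exponent equals $-t/c+(v/c^2)\log(1+ct/v)$. When $c=0$, it equals the limiting
value $-t^2/(2v)$.

\subsection{The Expectation Bounds}

Jensen's inequality and~\eqref{eqn:each} show that
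$\theta\E\lambda_i(\bX)\leq\log d+\log m(\theta)$. For $a>0$, choose $\theta=-1/a$
in~\eqref{eqn:neg} and $\theta=1/(a+c)$ in~\eqref{eqn:pos}. The results are
\[
-\E\lambda_{\min}(\bX)\leq a\log d+\frac v{2a}
\quad\text{and}\quad
\E\lambda_{\max}(\bX)\leq(a+c)\log d+\frac v{2a}.
\]
The infimum of $a\log d+v/(2a)$ over $a>0$ is $\sqrt{2v\log d}$. \qed

\section{Proof of the Polynomial Moment Inequality} \label{app:moment}

This appendix proves Theorem~\ref{thm:moment}. Put
$\bR:=\frac12(s\VX+s^{-1}\VK)$, which is positive semidefinite. We may assume that
$\E\tr\bR^p<\infty$. Let $(\xi,\xi')$ be the eigenvalue pair, with $\rho$ as in
Lemma~\ref{lem:scalar}. Theorem~\ref{thm:reduction} gives $\rho\leq\bu^*\bR\bu$.
Apply Jensen's inequality in an eigenbasis of $\bR$, and then average over $J$:
\[
\E\rho^p\leq\E(\bu^*\bR\bu)^p\leq\E[\bu^*\bR^p\bu]=d^{-1}\E\tr\bR^p .
\]
Because $\xi^2\leq4s\rho$, both $|\xi|^{2p}$ and $\rho^{1/2}|\xi|^{2p-1}$ are
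integrable. The function $f(x)=x|x|^{2p-2}$ has derivative $(2p-1)|x|^{2p-2}$,
which is nonnegative and convex for the stated values of $p$.
Lemma~\ref{lem:scalar} and H\"older's inequality yield
\[
\E|\xi|^{2p}\leq(2p-1)\E\big[\rho\,|\xi|^{2p-2}\big]
\leq(2p-1)\,(\E\rho^p)^{1/p}\,\big(\E|\xi|^{2p}\big)^{1-1/p}.
\]
Therefore $\E|\xi|^{2p}\leq(2p-1)^p\E\rho^p$. Multiply by $d$ and
use~\eqref{eqn:back} to conclude that
\[
\E\tr|\bX|^{2p}\leq(2p-1)^p\,\E\tr\bR^p .
\]
Taking the $(2p)$th root gives the theorem. \qed

\end{document}
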